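\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{construction}{Construction}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\dd}{\mathrm d}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fA}{\mathfrak A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{The universal abelian covering\\ of the constant astigmatism equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all conservation laws of the constant astigmatism equation that can be reached by repeatedly introducing potentials, with no bound on their order or on the number of steps. Their potentials are functions of the local variables, the three hierarchies of Hlav\'a\v{c} and Marvan, two hierarchies of local origin, and one tau function. These variables are independent, and the reciprocal transformations act on them. The smallest set of potentials closed under these transformations consists of two hierarchies.
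\end{abstract}

\section{Introduction}

Surfaces whose principal radii of curvature differ by a constant are described by the constant astigmatism equation
\begin{equation}\label{CAE}
z_{yy}+(1/z)_{xx}+2=0 .
\end{equation}
Baran and Marvan~\cite{BM} gave its zero curvature representation and related it to the sine--Gordon equation. Pavlov and Zykov~\cite{PZ} obtained infinitely many local conservation laws from a bi-Hamiltonian structure. Six laws of the first order, with potentials $\chi,\xi,\eta,\zeta,\alpha,\beta$, are listed in~\cite{HM}. One of them,
\[
\eta_x=xz_y,\qquad \eta_y=\frac{xz_x}{z^2}+\frac1z-x^2,
\]
enters the reciprocal transformation~\cite{HM0}
\[
\mathcal X:\quad x'=\frac{xz}{x^2z+1},\qquad y'=\eta,\qquad z'=\frac{(x^2z+1)^2}{z}.
\]
The second reciprocal transformation is $\mathcal Y=\mathcal I\mathcal X\mathcal I$, where $\mathcal I$ is the duality $(\bar x,\bar y,\bar z)=(y,x,1/z)$.

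The work closest to ours is that of Hlav\'a\v{c} and Marvan~\cite{HM}. They built a covering $\tilde\E$ from three hierarchies of potentials $u_n,v_n,w_n$, showed that $\mathcal X$ and $\mathcal Y$ act on it, and proved that the potentials are independent. This does not tell us what other conservation laws exist. To our knowledge, even the local ones have not been classified. Their question about the minimal set of potentials closed under $\mathcal X$ and $\mathcal Y$ is not settled there either.

We answer both questions for $z>0$. We extend $\tilde\E$ to a covering $\U$ by adding the potentials $p_n^\pm$ of two local hierarchies and one further potential $\tau$. Our main result is that \emph{the potentials of\/ $\U$ are independent and every smooth conservation law of\/ $\U$ is trivial} (Corollary~\ref{cor:main}). From this we obtain all conservation laws of equation~\eqref{CAE}, of $\tilde\E$, and of each truncation of $\tilde\E$ (Proposition~\ref{prop:levels}). In particular, $\tilde\E$ has no nontrivial rational conservation law (Corollary~\ref{cor:rat}). The minimal closed set is found in Proposition~\ref{prop:min}. The main proof works for every graded simple Lie algebra, so it also applies to the affine Toda equations.

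Several of our tools are known. The local hierarchies are the classical sine--Gordon ones, written in the variables of~\eqref{CAE}. The dressing action and the tau function are standard~\cite{ZS,SW}. Feigin and Frenkel~\cite{FF} treated jets as coordinates on a quotient of a loop group and found all polynomial local integrals of the Toda equations. Enriquez and Frenkel~\cite{EF} included the potentials of these integrals among the coordinates. For local laws in rank one see also~\cite{FG}. The description of coverings by subalgebras, and the appearance of central extensions in it, are due to Igonin~\cite{Ig} and Igonin and Manno~\cite{IM}. Our contribution to the method is to turn an arbitrary nonlocal conservation law into a cocycle of two commuting affine algebras, and to show that this cocycle becomes exact further up the covering.

\section{Preliminaries}

Throughout, $z>0$. Let $\E$ be the infinite prolongation of~\eqref{CAE}, with total derivatives $D_x,D_y$, and write $\dd_hF=D_xF\,\dd x+D_yF\,\dd y$. Functions on $\E$ and on its coverings are smooth and depend on finitely many coordinates. A \emph{domain} is a set on which finitely many coordinates range over a connected and simply connected open set, while the others are unrestricted. Our classification results hold on every domain.

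A form $f\,\dd x+g\,\dd y$ with $D_yf=D_xg$ is called a conservation law. It is \emph{trivial} if it equals $\dd_hF$ for some function $F$. To adjoin a \emph{potential} is to add a coordinate whose differential $\dd_h$ is the given law. As in~\cite{HM}, an \emph{abelian covering} is obtained by adjoining potentials one after another, and each law may depend on the earlier potentials.

We call an abelian covering \emph{universal} if $\dd_hF=0$ holds on it only for constant $F$, and all its conservation laws are trivial (cf.~\cite{Kh}). By induction, the potentials of any other abelian covering can then be realised, at least locally, as functions on the universal one.

We need one theorem on Lie algebras. Let $\fg=\bigoplus_{j\in\mathbb Z/m}\fg_j$ be a graded real matrix Lie algebra with simple complexification, and let
\[
\fL=\bigoplus_{j\in\mathbb Z}\fg_j\lambda^j .
\]
Let $\hat\fL$ be the one-dimensional central extension of $\fL$ defined by a nonzero multiple of the cocycle $\res_{\lambda=0}\tr(b\,\dd a)$. Then
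\begin{equation}\label{UCE}
\hat\fL=[\hat\fL,\hat\fL],\quad\text{and every central extension of $\hat\fL$ splits.}
\end{equation}
In other words, $\hat\fL$ is the universal central extension of $\fL$. Over $\mathbb C$ this is the theorem of Garland~\cite{Ga} and Wilson~\cite{Wi}; see~\cite[Ch.~8]{Kac} for the reduction of an arbitrary grading to a standard one. The real case follows because Lie algebra homology commutes with complexification.

\section{The zero curvature representation}

We first write~\eqref{CAE} along its characteristics. Put $P_\pm=z_x\pm zz_y$ and define $\theta_\pm\in(0,\pi)$ by $\cot\theta_\pm=P_\pm/(2z^{3/2})$. The fields and forms
\[
D_\pm=\frac{\sin\theta_\pm}{\sqrt z}\,(D_x\pm zD_y),\qquad
\omega^\pm=\frac{\sqrt z}{2\sin\theta_\pm}\Bigl(\dd x\pm\frac{\dd y}{z}\Bigr)
\]
are dual to each other. Equation~\eqref{CAE} gives
\[
(D_x\mp zD_y)P_\pm=2z^2+\frac{P_\pm(P_\pm+3P_\mp)}{2z},
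\]
whence $(D_x\mp zD_y)\theta_\pm=-\sqrt z$. Therefore
\begin{equation}\label{sys}
\begin{aligned}
D_\pm x&=z^{-1/2}\sin\theta_\pm, &\qquad D_\pm y&=\pm z^{1/2}\sin\theta_\pm,\\
D_\pm z&=2z\cos\theta_\pm, & D_\pm\theta_\mp&=-\sin\theta_\pm .
\end{aligned}
\end{equation}
By~\eqref{sys}, the commutator $[D_+,D_-]$ annihilates $x$ and $y$, so it vanishes. Hence $f_+\omega^++f_-\omega^-$ is a conservation law if and only if $D_-f_+=D_+f_-$. The laws $4\omega^+$ and $4\omega^-$ are those with potentials $\alpha$ and $\beta$.

By induction on $n\ge1$, the function $D_\pm^n\theta_\pm$ is a nowhere vanishing multiple of $D_x^nz_x\pm zD_x^nz_y$ plus terms of order at most $n$. Thus $x,y,z$ and $D_\pm^n\theta_\pm$, $n\ge0$, are global coordinates on $\E$. We also put
\[
\phi_\pm=\theta_\pm-\theta_\mp,\qquad q_\pm=D_\pm\phi_\pm=D_\pm\theta_\pm+\sin\theta_\pm .
\]
Then~\eqref{sys} yields the sine--Gordon equation $D_\mp q_\pm=\sin\phi_\pm$.

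Let
\[
H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The zero curvature representation~\cite[eq.~(7)]{HM} becomes $\Omega=U_+\omega^++U_-\omega^-$, where
\[
U_\pm=\tfrac12\lambda^{\mp1}(H\cos\theta_\pm+S\sin\theta_\pm)+\tfrac12J\sin\theta_\pm .
\]

\section{The hierarchies}

We expand solutions of the linear problem at $\lambda=-1$, $0$ and $\infty$. The first point is the one used in~\cite{HM}. Put $t=\lambda+1$ and
\[
Q=\begin{pmatrix}z^{1/4}&0\\xz^{1/4}&z^{-1/4}\end{pmatrix},\qquad
{}^Q\Omega=\dd_hQ\,Q^{-1}+Q\Omega Q^{-1}.
\]
Then ${}^Q\Omega=O(t)$, and its upper right entry is $-\frac12t\,\dd y+O(t^2)$.

\begin{construction}[Hlav\'a\v{c} and Marvan]\label{con1}
Let $u=1+\sum_{n\ge1}u_nt^n$, $v=\sum_{n\ge1}v_nt^n$, $w=\sum_{n\ge1}w_nt^n$, and
\begin{equation}\label{W}
W=\begin{pmatrix}u&\frac t2(w-y\bar u)\\[2pt] v&(1-\frac t2)\bar u+\frac t2x(w-y\bar u)\end{pmatrix},
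\end{equation}
where the series $\bar u$ is determined by $\det W=1$. The covering $\tilde\E$ is given by $\dd_hW={}^Q\Omega\,W$.
\end{construction}

This is~\cite[Construction~3]{HM} in matrix form, and $\det W=1$ is the Wronskian relation imposed there. The matrix $g_1=Q^{-1}W$ satisfies
\begin{equation}\label{lin1}
D_\pm g_1=U_\pm g_1 .
\end{equation}
Let $\B_1\subset SL_2(\mathbb R[[t]])$ be the group of series whose constant term is lower triangular with positive diagonal. The constant term of an element of $\B_1$ determines $x$ and $z$. Formula~\eqref{W} then determines $y,u,v,\bar u,w$ in turn. So $x,y,z,u_n,v_n,w_n$ are global coordinates on $\B_1$.

At the other two points we use the parameter $s=\lambda^{\pm1}$ and write $\check f(s)=f(-s)$. The equation
\begin{equation}\label{ric}
D_\pm r^\pm=-r^\pm/s-\tfrac12q_\pm\bigl(1+(r^\pm)^2\bigr)
\end{equation}
has a unique solution $r^\pm=\sum_{n\ge1}r_n^\pm s^n$. Its coefficient $r_n^\pm$ is $\frac12(-1)^nD_\pm^n\theta_\pm$ plus a function of $D^i_\pm\theta_\pm$, $i<n$. Hence $x,y,z,\theta_\pm,r_n^\pm$ are also global coordinates on $\E$.

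\begin{construction}\label{con2}
The covering $\U$ is obtained from $\tilde\E$ by adjoining $p_0^\pm$, the coefficients of $p^\pm=\sum_{n\ge1}p_n^\pm s^{2n-1}$, and $\tau$, subject to
\begin{align*}
\dd_hp_0^\pm&=\omega^\pm,\\
\dd_hp^\pm&=\tfrac12q_\pm(r^\pm-\check r^\pm)\,\omega^\pm
 +s\bigl(\cos\phi_\pm-\tfrac12(r^\pm+\check r^\pm)\sin\phi_\pm\bigr)\omega^\mp,\\
\dd_h\tau&=p_1^+\omega^++p_1^-\omega^- .
\end{align*}
\end{construction}

Let $\B_\pm$ be the group of all $g\in SL_2(\mathbb R[[s]])$ with $\check g^{\top}g=1$, and put
\begin{equation}\label{gpm}
g_\pm=\frac{e^{-\theta_\pm J/2}}{\sqrt{1+r^\pm\check r^\pm}}
\begin{pmatrix}1&-\check r^\pm\\ r^\pm&1\end{pmatrix}e^{p^\pm H/2}.
\end{equation}

\begin{proposition}\label{prop:group}
The equations of Construction~\ref{con2} are compatible, and
\begin{equation}\label{lin2}
D_\pm g_\pm=U_\pm g_\pm-\frac1{2s}\,g_\pm H,\qquad D_\mp g_\pm=U_\mp g_\pm .
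\end{equation}
The variables $g_+,g_-,g_1,p_0^+,p_0^-,\tau$ identify $\U$ with the part $0<\theta_\pm<\pi$ of $\B_+\times\B_-\times\B_1\times\mathbb R^3$.
\end{proposition}

\begin{proof}
By symmetry we may take the upper sign, which we omit from $r,p,q,\phi$. The series
\[
\Delta=D_-r-\tfrac s2\bigl((r^2-1)\sin\phi-2r\cos\phi\bigr)
\]
satisfies $D_+\Delta=-(1/s+qr)\Delta$, by~\eqref{ric} and $D_-q=\sin\phi$. It therefore has no lowest nonzero coefficient, so $\Delta=0$. These two equations for $r$ show that
\[
\varpi=\tfrac12qr\,\omega^++\tfrac s2(\cos\phi-r\sin\phi)\,\omega^-
\]
is a conservation law and that $\varpi+\check\varpi=-\dd_h\ln(1+r\check r)$. The equation for $p$ reads $\dd_hp=\varpi-\check\varpi$, so it is compatible. So is the equation for $\tau$, because $D_-p_1^+=\cos\phi=D_+p_1^-$.

For $\tilde g=e^{\theta_+J/2}g_+$, system~\eqref{lin2} reads
\[
D_+\tilde g=\frac1{2s}[H,\tilde g]+\frac q2J\tilde g,\qquad
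D_-\tilde g=\frac s2(H\cos\phi-S\sin\phi)\tilde g .
\]
The first column of $\tilde g$ is $(\gamma,r\gamma)^\top$ with $\gamma=e^{p/2}(1+r\check r)^{-1/2}$. For this column the system is equivalent to~\eqref{ric}, $\Delta=0$ and $\dd_h\ln\gamma=\varpi$, all of which hold. The equations for the second column follow on replacing $s$ by $-s$.

Finally, the elements of $\B_\pm$ are the matrices $\left(\begin{smallmatrix}a&-\check b\\ b&\check a\end{smallmatrix}\right)$ with $a\check a+b\check b=1$. Each has a unique expression~\eqref{gpm} with $\theta_\pm\in\mathbb R/4\pi\mathbb Z$, $r^\pm=O(s)$ and $p^\pm$ odd.
\end{proof}

The proof uses only~\eqref{sys}. If the angles are allowed all real values, the same formulas therefore define $D_\pm$ on the whole of $\B_+\times\B_-\times\B_1\times\mathbb R^3$. On this larger space our equations are invariant under each of the two \emph{half-turns}
\begin{equation}\label{iota}
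\iota_\pm:\quad\theta_\pm\mapsto\theta_\pm+\pi,\quad D_\pm\mapsto-D_\pm,\quad
r^\pm\mapsto\check r^\pm,\quad p_n^\pm\mapsto-p_n^\pm\ \ (n\ge0),
\end{equation}
with all other coordinates fixed.

\section{Reciprocal transformations}

The extensions of $\mathcal I$ and $\mathcal X$ to $\tilde\E$ are given in~\cite[Sect.~5]{HM}. The duality exchanges $(u,v)$ with $(\bar u,w)$. The formulas for $\mathcal X$ amount to
\begin{equation}\label{XW}
W'=SWS,\qquad y'=\eta=-2v_1 .
\end{equation}
We keep this choice of integration constants. Define $\psi\in(0,\pi)$ by $\cot\psi=x\sqrt z$, and put
\[
\varepsilon_\pm=\operatorname{sign}\sin(2\psi-\theta_\pm),\qquad
\sigma_\pm=1-s\cos\theta_\pm+s\,r^\pm\sin\theta_\pm .
\]

\begin{proposition}\label{prop:rec}
The transformations $\mathcal X$ and $\mathcal I$, and hence $\mathcal Y$, extend to $\U$ by
\begin{align*}
\mathcal X:&\quad (p_n^\pm)'=\varepsilon_\pm p_n^\pm\ \ (n\ge0),\qquad \tau'=\tau,\\
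\mathcal I:&\quad \bar p_0^\pm=\pm p_0^\pm,\qquad
\bar p^\pm=\pm\Bigl(p^\pm+\ln\frac{\sigma_\pm}{\check\sigma_\pm}\Bigr),\qquad
\bar\tau=\tau-\ln z .
\end{align*}
Here $\mathcal X$ is defined where $\dd_hx'\wedge\dd_hy'\ne0$, that is, where $\varepsilon_+\varepsilon_-\ne0$.
\end{proposition}

\begin{proof}
From~\eqref{sys} we get $D_\pm\psi=-\sin\psi\cos(\psi-\theta_\pm)$ and $D_\pm\eta=\pm\sqrt{z'}\sin(2\psi-\theta_\pm)$. It follows that $x',y',z'$ and the angles $2\psi-\theta_\pm$ satisfy~\eqref{sys} with the same $D_\pm$. This substitution changes the signs of $\phi_\pm,q_\pm,r^\pm$, so it leaves Construction~\ref{con2} unchanged. Half-turns bring the new angles back to $(0,\pi)$ and produce the signs $\varepsilon_\pm$.

Under $\mathcal I$ we have $\bar\theta_+=\pi-\theta_+$, $\bar\theta_-=\theta_-$ and $\bar D_\pm=\pm D_\pm$. Also $\bar U_\pm=\pm CU_\pm C^{-1}$, where $C=S+\lambda J$. The matrices
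\[
\bar g_+=(1-s^2)^{-1/2}\,Cg_+H,\qquad \bar g_-=s(1-s^2)^{-1/2}\,Cg_-J^{-1}
\]
thus satisfy the dual of~\eqref{lin2}. They lie in $\B_\pm$ and have constant terms $e^{-\bar\theta_\pm J/2}$. Writing them in the form~\eqref{gpm} gives the stated $\bar p^\pm$. In particular $\bar p_1^\pm=\pm(p_1^\pm-2\cos\theta_\pm)$, and this equals $\bar D_\pm(\tau-\ln z)$.
\end{proof}

Call a set of potentials \emph{closed} if the images of $x,y,z$ and of its members under $\mathcal X$ and $\mathcal Y$ are functions of $x,y,z$ and its members. Put
\[
\nu=v/u=\sum_{n\ge1}\nu_nt^n,\qquad \bar\nu=w/\bar u=\sum_{n\ge1}\bar\nu_nt^n .
\]

\begin{proposition}\label{prop:min}
The variables $\nu_n,\bar\nu_n$ define an abelian covering of $\E$ and form a closed set. They are functions of $x,y,z$ and the members of any other closed set.
\end{proposition}

\begin{proof}
If $A_{ij}$ are the entries of ${}^Q\Omega$, then $\dd_h\nu=A_{21}-2A_{11}\nu-A_{12}\nu^2$. Since $A_{ij}=O(t)$, the only potentials in $\dd_h\nu_n$ are $\nu_1,\dots,\nu_{n-1}$. The same holds for $\bar\nu$ by duality. Formulas~\eqref{W} and~\eqref{XW} give
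\[
y'=-2\nu_1,\qquad
\nu'=\frac{t(\bar\nu-y)}{2-t+tx(\bar\nu-y)},\qquad
\bar\nu'=\frac{(2-t)\nu}{t(1-x'\nu)}-2\nu_1 .
\]
These formulas and their duals show that the set is closed.

They also show that any closed set determines $\nu_1$ and $\bar\nu_1$. Suppose it determines $\nu_i,\bar\nu_i$ for $i\le n$. Then it determines $\bar\nu_n'$, which is $2\nu_{n+1}$ plus a polynomial in $x',\nu_1,\dots,\nu_n$. So it determines $\nu_{n+1}$ and, dually, $\bar\nu_{n+1}$.
\end{proof}

The change of variables from $u_n,v_n,w_n$ to $u_n,\nu_n,\bar\nu_n$ is triangular. The covering $\tilde\E$ therefore exceeds the minimal closed one by the whole hierarchy $u_n$.

\section{Independence}\label{sect:ind}

The arguments of this section and the next do not depend on the size of the matrices. Let $\fg$ and $\fL$ be as in the Preliminaries. Fix nonzero semisimple elements $E_\pm\in\fg_{\mp1}$, and nonzero real numbers $\lambda_1,\dots,\lambda_l$, $l\ge0$, with distinct $m$th powers.

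Let $\fL_\pm$ be the completion of $\fL$ consisting of Laurent series in $s=\lambda^{\pm1}$. Let $\fL_\pm^k$ consist of the series that are $O(s^k)$, and put $\Lambda_\pm=-s^{-1}E_\pm\in\fL_\pm$. Expansion at $0,\infty,\lambda_1,\dots,\lambda_l$ embeds $\fL$ in
\[
\mathfrak G=\fL_+\oplus\fL_-\oplus\bigoplus_{i=1}^l\fg[[\lambda-\lambda_i]] .
\]
Choose a subalgebra $\mathfrak c\subset\fg_0\oplus\fg_0\oplus\fg^l$ complementary to the diagonal copy of $\fg_0$. Let $\fb\subset\mathfrak G$ consist of the elements without poles whose constant term lies in $\mathfrak c$. An element of $\fL$ is specified freely by its two principal parts and its constant term. Therefore
\[
\mathfrak G=\fL\oplus\fb .
\]
We denote the two projections by subscripts.

Let $\B$ be the group of series $g=(g_+,g_-,g_1,\dots,g_l)$ corresponding to $\fb$. Its elements are products $g^\circ e^n$, where $g^\circ$ lies in the connected Lie group of $\mathfrak c$ and $n\in\fb$ has zero constant term. Put $\M=\B\times\mathbb R^3$, with coordinates $X_+,X_-,\tau$ on $\mathbb R^3$. For $N,k\ge1$, reducing $g_\pm$ modulo $s^k$ and $g_i$ modulo $(\lambda-\lambda_i)^N$ gives a finite-dimensional manifold $\M_{N,k}$. Functions and domains on $\M$ are pulled back from these manifolds.

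For $a,b\in\mathfrak G$ write $a^g=gag^{-1}$ and
\[
c_\pm(a,b)=-2\res_{s=0}\tr(b_\pm\,\dd a_\pm),\qquad
\ell_\pm(a)=-2\res_{s=0}\tr(a_\pm\,g_\pm^{-1}\dd g_\pm),
\]
where $\dd$ acts on $s$. Differentiating $a^g$ gives
\begin{equation}\label{conj}
c_\pm(a^g,b^g)=c_\pm(a,b)+\ell_\pm([a,b]).
\end{equation}
Put $c=c_++c_-$ and $\ell=\ell_++\ell_-$. The form $c$ vanishes on $\fb$, and it vanishes on $\fL$ by the residue theorem.

Define Lie algebras $\fA_\pm=\fL_\pm\oplus\mathbb RZ_\pm\oplus\mathbb RT_\pm$, in which $Z_\pm,T_\pm$ are central and the bracket of $a,b\in\fL_\pm$ is $[a,b]+c_\pm(a,b)Z_\pm$. Put $\fA=\fA_+\oplus\fA_-$. We attach vector fields on $\M$ to the elements of $\fA$ by $V_{Z_\pm}=\partial/\partial\tau$, $V_{T_\pm}=\partial/\partial X_\pm$ and
\[
V_ag=(a^g)_\fb\,g,\qquad V_a\tau=\ell(a),\qquad V_aX_\pm=0\qquad(a\in\fL_+\oplus\fL_-).
\]

This is the dressing action, and $V$ is a homomorphism. To check this, put $A=a^g$ and $B=b^g$. Then $V_aB=[A_\fb,B]$ and $V_a\ell(b)=c(A_\fb,B)$, so
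\begin{align*}
[V_a,V_b]\,g&=\bigl([A_\fb,B]+[A,B_\fb]-[A_\fb,B_\fb]\bigr)_\fb\,g=[A,B]_\fb\,g,\\
[V_a,V_b]\,\tau&=c(A_\fb,B)+c(A,B_\fb)=c(A,B)=\ell([a,b])+c(a,b).
\end{align*}
If $a\in\fL_\pm^k$ with $k\ge1$, then $V_ag=ga$ and $V_a\tau=0$. Hence \emph{every function is annihilated by $\fL_\pm^k$ for large $k$}.

The total derivatives on $\M$ are defined as
\[
D_\pm=V_{\delta_\pm},\qquad \delta_\pm=\Lambda_\pm+T_\pm .
\]

\begin{example}\label{ex:CAE}
Take $\fg=\mathfrak{sl}_2(\mathbb R)$, $m=2$, $\fg_0=\mathbb RJ$, $\fg_1=\mathbb RH+\mathbb RS$, $E_\pm=H/2$, $l=1$ and $\lambda_1=-1$. Let $\mathfrak c$ consist of the triples whose third component is lower triangular. Then $\B=\B_+\times\B_-\times\B_1$. With $X_\pm=p_0^\pm$, Proposition~\ref{prop:group} makes $\U$ a domain in $\M$.

The total derivatives agree. Indeed, \eqref{lin1} and~\eqref{lin2} say that $\Lambda_\pm^g=-U_\pm+(D_\pm g)g^{-1}$, which is the decomposition along $\fL\oplus\fb$. Moreover $\ell(\Lambda_\pm)=p_1^\pm$ by~\eqref{gpm}.
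\end{example}

\begin{lemma}\label{lem:gen}
For every $k\ge1$, the algebra $\fA_\pm$ is generated by $\delta_\pm$ and $\fL_\pm^k$.
\end{lemma}

\begin{proof}
Take the upper sign and work first modulo $Z_+,T_+$. We have a graded decomposition $\fg=\ker\ad E_+\oplus\mathfrak m$, where $\mathfrak m=[E_+,\fg]\ne0$. The operator $\ad\Lambda_+$ maps $\mathfrak m_{j+1}\lambda^{j+1}$ bijectively onto $\mathfrak m_j\lambda^j$. So the generated algebra contains every $\mathfrak m_j\lambda^j$. The subalgebra of $\fg$ generated by $\mathfrak m$ is normalised by both summands, so it is an ideal and equals $\fg$. We thus obtain $\fL$, and then $\fL+\fL_+^k=\fL_+$.

A subalgebra of $\fA_+$ that projects onto $\fL_+$ contains all commutators. By~\eqref{UCE}, ours contains $\hat\fL=\fL\oplus\mathbb RZ_+$. It then also contains $T_+=\delta_+-\Lambda_+$.
\end{proof}

\begin{lemma}\label{lem:span}
At every point of $\M$, the projections of the vectors $V_a$, $a\in\fA_\mp$, to $\M_{N,k}$ span the hyperplane $\dd X_\pm=0$.
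\end{lemma}

\begin{proof}
Put $\mu=\lambda^m$. The algebra $\fL$ is a free $\mathbb R[\mu,\mu^{-1}]$-module. A basis is formed by the elements $e\lambda^j$, where $0\le j<m$ and $e$ runs through a basis of $\fg_j$. The same elements form a basis of $\fL^0_+$ over $\mathbb R[[\mu]]$, and of $\fg[[\lambda-\lambda_i]]$ over $\mathbb R[[\mu-\lambda_i^m]]$.

Let $b\in\fb$. By Hermite interpolation there is $\rho\in\fL$ with $\rho\equiv-b_+$ modulo $\lambda^k$ and $\rho\equiv-b_i$ modulo $(\lambda-\lambda_i)^N$ for all $i$. Take $a=g_-^{-1}(\rho+b_-)g_-\in\fL_-$. Then
\[
a^g-\rho=(-\rho,\,b_-,\,-\rho,\dots,-\rho)
\]
lies in $\fb$, and $V_ag$ agrees with $bg$ in $\M_{N,k}$. The elements $Z_-,T_-$ supply the remaining two directions. The other sign is treated in the same way.
\end{proof}

\begin{proposition}\label{prop:ind}
If $D_\mp F=0$ on a domain in $\M$, then $\dd F$ is a multiple of $\dd X_\pm$. If $D_+F=D_-F=0$, then $F$ is constant. No nonempty submanifold of finite positive codimension is tangent to both $D_+$ and $D_-$.
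\end{proposition}

\begin{proof}
The elements of $\fA_\mp$ that annihilate $F$ form a subalgebra. It contains $\delta_\mp$ and some $\fL_\mp^k$, so the two lemmas give the first claim, and hence the second. For the third, apply the lemmas to the subalgebra of elements of $\fA$ whose fields are tangent to the submanifold.
\end{proof}

In particular, no relation can be imposed on the jet variables and $u_n,v_n,w_n,p_n^\pm,\tau$. This contains the independence theorem of~\cite{HM}.

\section{Completeness}

\begin{proposition}\label{prop:main}
Let $f_\pm$ be functions on a domain in $\M$ with $D_-f_+=D_+f_-$. Then there is a function $F$ on this domain such that $f_\pm=D_\pm F$.
\end{proposition}

\begin{proof}
Let $\mathcal F_N$ consist of the functions on the domain that come from $\M_{N,k}$ for some $k$. Choose $N$ so large that the domain comes from some $\M_{N,k}$ and $f_\pm\in\mathcal F_N$. The algebra $\fA$ preserves $\mathcal F_N$, because $V_ag_i=-(a^g)_\fL\,g_i$ and $(a^g)_\fL$ depends only on finitely many coefficients of $g_\pm$. Form the semidirect product $\fA\ltimes\mathcal F_N$, with bracket
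\[
[a+F,\,b+G]=[a,b]+V_aG-V_bF .
\]
The hypothesis says that the two elements $\delta_\pm+f_\pm$ commute. We shall extend them to a lift $a\mapsto\tilde a=a+h(a)$ of the whole of $\fA$, and then integrate $h$.

\emph{Step 1: lifting $\fA_+$.}
Let $\mathfrak C$ be the set of elements of $\fA_+\ltimes\mathcal F_N$ that commute with $\delta_-+f_-$. It is a subalgebra containing $\delta_++f_+$ and $\fL_+^k$ for some $k\ge1$. By Lemma~\ref{lem:gen} it projects onto $\fA_+$. The kernel consists of the functions $G\in\mathcal F_N$ with $D_-G=0$. By Proposition~\ref{prop:ind}, these are annihilated by $\fL_+\oplus\mathbb RZ_+$. The preimage of $\hat\fL\subset\fA_+$ in $\mathfrak C$ is therefore a central extension. By~\eqref{UCE} it has a splitting $a\mapsto\tilde a=a+h(a)$, so that
\begin{equation}\label{cocycle}
h([a,b])=V_ah(b)-V_bh(a).
\end{equation}

If $a,b\in\fL\cap\fL_+^k$, then $a,b\in\mathfrak C$. Hence $h(a),h(b)$ lie in the kernel, and $h([a,b])=0$. Since $\fg_j=\sum_{i=k}^{k+m-1}[\fg_i,\fg_{j-i}]$, the map $h$ vanishes on $\fg_j\lambda^j$ for $j\ge2k+m$. We may therefore extend $h$ to $\fL_+\oplus\mathbb RZ_+$ by putting $h=0$ on $\fL_+^{2k+m}$. The lifts still lie in $\mathfrak C$. Identity~\eqref{cocycle} still holds, since none of its terms changes when $a$ and $b$ are truncated at a sufficiently high order.

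Put $h(T_+)=f_+-h(\Lambda_+)$, so that $\tilde\delta_+=\delta_++f_+$ and $\tilde T_+\in\mathfrak C$. For $a,b\in\hat\fL$, the element $[\tilde T_+,\tilde a]$ lies in the kernel and so commutes with $\tilde b$. The Jacobi identity gives $[\tilde T_+,[\tilde a,\tilde b]]=0$. Thus $\tilde T_+$ commutes with the lift of $\hat\fL=[\hat\fL,\hat\fL]$. It also commutes with $\fL_+^j$ for large $j$. Hence~\eqref{cocycle} holds on all of $\fA_+$.

\emph{Step 2: joining the two lifts.}
Lift $\fA_-$ in the same way, with $\tilde\delta_-=\delta_-+f_-$. Fix $a\in\fA_+$. The elements $b\in\fA_-$ with $[\tilde a,\tilde b]=0$ form a subalgebra. It contains $\delta_-$ because $\tilde a\in\mathfrak C$. It contains $\fL_-^j$ for large $j$, because then $h(b)=0$ and $V_bh(a)=0$. By Lemma~\ref{lem:gen} it is $\fA_-$.

We now have a linear map $h:\fA\to\mathcal F_N$ satisfying~\eqref{cocycle}, with $h(\delta_\pm)=f_\pm$. Enlarge $k$ so that $h$ vanishes on $\fL_\pm^k$ and the domain comes from $\M_{N,k}$.

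\emph{Step 3: stabilisers.}
Fix a point $P=(g,X_\pm,\tau)$ of the domain. Let $\mathfrak s_N\subset\fA$ be the subalgebra of all $a$ such that $(V_aG)(P)=0$ for every $G\in\mathcal F_N$. By~\eqref{cocycle}, we have $h(a)(P)=0$ for $a\in[\mathfrak s_N,\mathfrak s_N]$. We claim that
\begin{equation}\label{double}
\mathfrak s_{2N}\subset[\mathfrak s_N,\mathfrak s_N].
\end{equation}

Put $\Pi=\prod_i(\lambda^m-\lambda_i^m)$. By the definition of $V$, an element $a$ lies in $\mathfrak s_N$ exactly when it has no $T_\pm$ components, $(V_a\tau)(P)=0$, and
\[
a_+=g_+^{-1}\rho\,g_+,\qquad a_-=g_-^{-1}\rho\,g_-\qquad\text{for some }\rho\in\Pi^N\fL .
\]
So $a\mapsto\rho$ is a homomorphism of $\mathfrak s_N$ onto $\Pi^N\fL$, with kernel $\mathbb R(Z_+-Z_-)$. Since $[\fL,\fL]=\fL$, it maps $[\mathfrak s_N,\mathfrak s_N]$ onto $\Pi^{2N}\fL$. It remains to show that $Z_+-Z_-$ is a commutator in $\mathfrak s_N$.

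The trace form is nondegenerate on $\fg_0$. Also $\fg_0\ne0$, since the spaces $\mathfrak m_j$ in the proof of Lemma~\ref{lem:gen} all have the same dimension. Choose $e\in\fg_0$ with $\tr e^2\ne0$, and put
\[
\rho_1=\lambda^m\Pi^Ne,\qquad \rho_2=\lambda^{-m}\Pi^Ne .
\]
These elements commute. By~\eqref{conj}, the bracket of their preimages in $\mathfrak s_N$ is
\[
c_+(\rho_1,\rho_2)\,(Z_+-Z_-)=-2m\,\Pi(0)^{2N}\tr(e^2)\,(Z_+-Z_-)\ne0 .
\]
This proves~\eqref{double}.

\emph{Step 4: integration.}
By Lemma~\ref{lem:span}, evaluation at $P$ maps $\fA$ onto the tangent space of $\M_{2N,k}$. The kernel is $\mathfrak s_{2N}+\fL_+^k+\fL_-^k$. Indeed, if $a$ lies in the kernel, then $g_\pm^{-1}V_ag_\pm\in\fL_\pm^k$, and subtracting these two elements from $a$ leaves an element of $\mathfrak s_{2N}$. By Step~3, the functional $a\mapsto h(a)(P)$ vanishes on the kernel.

Hence there is a unique form $\vartheta=\sum\vartheta_i\,\dd y_i$, where $y_i$ are local coordinates on $\M_{2N,k}$, such that $\vartheta(V_a)=h(a)$ for all $a$. Near any point, the coefficients $\vartheta_i$ are found from finitely many of these linear equations. So they are locally smooth functions of finitely many coordinates on $\M$.

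Identity~\eqref{cocycle} says that $\dd\vartheta(V_a,V_b)=0$, and Lemma~\ref{lem:span} gives $\dd\vartheta=0$. In particular, the $\vartheta_i$ are constant along the connected fibres of $\M\to\M_{2N,k}$. Thus $\vartheta$ is a closed form on a simply connected open subset of $\M_{2N,k}$. Write $\vartheta=\dd F$. Then $D_\pm F=h(\delta_\pm)=f_\pm$.
\end{proof}

Propositions~\ref{prop:ind} and~\ref{prop:main}, applied to Example~\ref{ex:CAE}, give our main result.

\begin{corollary}\label{cor:main}
The covering $\U$, with potentials $u_n,v_n,w_n$ $(n\ge1)$, $p_n^\pm$ $(n\ge0)$ and $\tau$, is a universal abelian covering of the constant astigmatism equation.
\end{corollary}

We now descend to the coverings between $\E$ and $\tilde\E$. Assign degree $2n+i-j$ to the matrix unit $e_{ij}$ multiplied by $t^n$. For $d\ge2$, let $\mathfrak k_d$ be the Lie algebra of traceless series whose terms have degree at least $d$, and put $K_d=\exp\mathfrak k_d\subset\B_1$. Right multiplication of $g_1$ by $K_d$ preserves $x,y,z$ and~\eqref{lin1}. Put
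\[
\E_d=\tilde\E/K_d,\qquad \E_\infty=\tilde\E .
\]
By~\eqref{W}, $\E_2=\E$, and $\E_{2N+2}$ is the truncation of $\tilde\E$ with potentials $u_n,v_n,w_n$, $n\le N$. Let $d'=2d$ for odd $d$ and $d'=2d+1$ for even $d$.

\begin{proposition}\label{prop:levels}
Modulo trivial laws, the conservation laws of $\tilde\E$ have the basis $\dd_hp_n^\pm$, $n\ge0$. For finite $d$, a basis for $\E_d$ consists of these laws and exactly $\lfloor3d/2\rfloor+1$ others, whose potentials extend $\E_d$ to $\E_{d'}$.
\end{proposition}

\begin{proof}
Write a conservation law of $\E_d$ as $\dd_hF$, with $F$ on $\U$. The tangent spaces to the fibres of $\U\to\E_d$ are spanned by the generators of $K_d$ and the fields
\[
\frac\partial{\partial\tau},\qquad \frac\partial{\partial p_n^\pm}\ \ (n\ne1),\qquad
\frac\partial{\partial p_1^\pm}+p_0^\pm\frac\partial{\partial\tau}.
\]
Each such field $R$ commutes with $D_\pm$. Hence $D_\pm RF=RD_\pm F=0$, so $RF$ is constant. Commutators of these fields therefore annihilate $F$. One such commutator is $\partial/\partial\tau$. After subtracting a finite linear combination of the $p_n^\pm$, we may thus assume that $F$ is a function on $\tilde\E$.

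Let $d$ be finite. The component of $\mathfrak k_d$ of an even degree is spanned by one diagonal matrix, and that of an odd degree by two off-diagonal matrices. Two even components commute. An odd component and any other component bracket onto the component of the total degree. So the commutators span precisely the components of degree at least $d'$, and $R\mapsto RF$ is a linear functional on $\mathfrak k_d/\mathfrak k_{d'}$. This space has dimension $\lfloor3d/2\rfloor+1$.

Factor $g_1$ uniquely as $g^\circ e^{b}e^{\kappa}$, where $g^\circ$ is a constant diagonal matrix, $b$ has terms of degrees $1,\dots,d-1$, and $\kappa\in\mathfrak k_d$. The coefficients of $\kappa$ in degrees below $d'$ are fibre coordinates of $\E_{d'}\to\E_d$. The group $K_d$ shifts them by constants, so they are potentials of conservation laws of $\E_d$. Subtracting a suitable linear combination of them from $F$ leaves a function on $\E_d$.

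This shows that the listed laws span. They are independent, because $F$ is unique up to a constant and no nonzero linear combination of their potentials is a function on $\E_d$.
\end{proof}

Thus the truncation with $n\le N$ has exactly $3N+4$ conservation laws besides $\dd_hp^\pm_n$. For $N=0$ these are the laws of $\chi,\xi,\eta,\zeta$, since these potentials are equivalent to the independent variables $u_1,v_1,w_1,u_2$ by~\cite[Remark~1]{HM}.

\begin{corollary}
Modulo trivial laws, the local conservation laws of~\eqref{CAE} of all orders have the basis $\dd_h\chi$, $\dd_h\xi$, $\dd_h\eta$, $\dd_h\zeta$, $\dd_hp_n^\pm$ $(n\ge0)$.
\end{corollary}

\begin{remark}
The same proof applies when all $p_n^\pm$, and possibly $\tau$, are already adjoined; one omits the fields that are no longer vertical. Suppose we repeatedly adjoin potentials for all available conservation laws. The first round gives $\E_5$ together with all $p_n^\pm$. The second adds nine potentials, namely $\tau$ and the eight that lead to $\E_{10}$. For $j\ge3$, the $j$th round adds exactly $2^{j+1}$ potentials, because $\lfloor3d/2\rfloor+1$ doubles when $d$ is replaced by $d'$.
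\end{remark}

The laws $\dd_hp_n^\pm$ involve the square roots hidden in $\sin\theta_\pm$. These cannot be removed by adding trivial laws.

\begin{corollary}\label{cor:rat}
Let $\omega$ be a conservation law of $\tilde\E$ whose coefficients at $\dd x,\dd y$ are rational in $x,y,z$, the derivatives of $z$, and $u_n,v_n,w_n$. Then $\omega$ is trivial on every domain where it is defined.
\end{corollary}

\begin{proof}
On the domain we have $\omega=\dd_hF$, where $F$ is a function on $\tilde\E$ plus a finite sum $\sum c_n^\pm p_n^\pm$. We show that $c_n^+=0$; the other sign is analogous.

The derivatives of $z$ extend to quotients of analytic functions on the connected space $\M$. They are invariant under the half-turn $\iota_+$, because $\cot\theta_\pm$ and $D_\pm/\sin\theta_\pm$ are. Hence $\omega$ extends in the same way, and $F\circ\iota_+$ is a potential of $\omega$ on another open subset of $\M$. By~\eqref{iota}, its derivative with respect to $p_n^+$ is $-c_n^+$.

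We have $\partial/\partial p_n^+=V_a$, with $a=T_+$ for $n=0$ and $a=\frac12s^{2n-1}H\in\fL_+$ otherwise. Choose $k$ so that $\fL_+^k$ annihilates both potentials. By Lemma~\ref{lem:gen}, $V_a$ is a linear combination of nonempty products of $D_+$ and fields from $\fL_+^k$. Only the products ending in $D_+$ can act nontrivially on the two potentials. So there is a differential operator $L$, with analytic coefficients on $\M$, such that $V_a$ acts on both as $LD_+$.

The function $L(\omega(D_+))$ is a quotient of analytic functions on $\M$. It equals $c_n^+$ on one open set and $-c_n^+$ on another. Therefore $c_n^+=0$.
\end{proof}

\begin{example}
Suppose that the centralisers $\mathfrak z_\pm$ of $E_\pm$ are abelian and meet $\fg_0$ trivially. For $\gamma$ in the group of $\fg_0$, the affine Toda equation
\[
D_+(D_-\gamma\,\gamma^{-1})=[\gamma E_+\gamma^{-1},E_-]
\]
has independent variables $X_\pm$ and the zero curvature representation $U_+=\lambda^{-1}\gamma E_+\gamma^{-1}$, $U_-=D_-\gamma\,\gamma^{-1}+\lambda E_-$. Coxeter gradings give the usual abelian Toda equations.

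Put $q_+=-\gamma^{-1}D_+\gamma$ and $q_-=D_-\gamma\,\gamma^{-1}$. By the Drinfeld--Sokolov lemma~\cite{DS,GHM}, the system $D_\pm g=U_\pm g+g\Lambda_\pm$ is solved by
\[
g_+=\gamma e^{r^+}e^{p^+},\qquad g_-=e^{r^-}e^{p^-}.
\]
Here $r^\pm,p^\pm$ are power series in $s$ without constant term. The coefficients $r_n^\pm\in[E_\pm,\fg]$ are local, and the coefficients $p_n^\pm\in\mathfrak z_\pm$ are potentials of local conservation laws. Since $r_n^\pm$ equals $-(\ad E_\pm)^{-n}D_\pm^{n-1}q_\pm$ up to terms of lower order, the $r_n^\pm$ can replace the derivatives of $\gamma$ as coordinates.

The covering by $p^\pm$ and $\tau$ is therefore $\M$, with $l=0$ and $\mathfrak c=\fg_0\oplus0$, and so it is universal. Moreover $\ell(\Lambda_\pm)=2\tr(E_\pm p_1^\pm)$, so that $\tau-X_+\ell(\Lambda_+)-X_-\ell(\Lambda_-)$ is the potential of a local law. For these equations, unlike~\eqref{CAE}, the first round of adjoining potentials is also the last.
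\end{example}

\section{Conclusions}

For $z>0$, three abelian coverings of the constant astigmatism equation are now characterised. The two hierarchies $\nu_n,\bar\nu_n$ form the smallest set closed under the reciprocal transformations. The three hierarchies of Hlav\'a\v{c} and Marvan leave no nontrivial rational conservation law. Adding $p_n^\pm$ and $\tau$ leaves no nontrivial conservation law at all. We have not treated the region $z<0$, where the characteristic forms can degenerate, and we have not classified non-abelian coverings.

\end{document}
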